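# Exact Bounds between Volume and Complexity for Virasoro Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

**For small conformal transformations of the vacuum, the Fubini-Study complexity $C_{\rm FS}$ and the suitably normalized volume $C_V$ of the maximal slice in AdS$_3$ are known to agree to third order and to differ at fourth order. We determine how they are related for arbitrary finite transformations. We express their difference as a positive integral over the maximal slices dual to the optimal circuit and prove that $C_{\rm FS}\le C_V\le C_{\rm FS}+4C_{\rm FS}^2/c$. The quadratic term is attained, up to its coefficient, at both small and large complexity. We also show that the ratio of the two quantities is close to one whenever the extrinsic curvature of the slice is small, however large the complexity is.**

## 1 Introduction

The "complexity=volume" proposal [1] relates the volume of a maximal bulk slice to the cost of preparing the dual state (see [2] for a review). Testing it requires a setting in which both quantities are under control. Circuits made of conformal transformations in two dimensions provide one [3, 4].

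In this setting, the volume and the Fubini-Study complexity agree at leading order around the vacuum [5, 6]. Erdmenger, Flory, Gerbershagen, Heller and Weigel constructed the gravity duals of these circuits and found that the agreement persists at third order but fails at fourth order [7]. The Fubini-Study cost was later given a bulk expression through geodesic lengths [8]. These works leave open whether volume and complexity constrain each other for finite transformations.

Our aim is to answer this question. Let $V$ be the vacuum-subtracted maximal volume at unit AdS radius, and set $C_V=cV/6\pi=V/4\pi G_N$. For every chiral conformal transformation of the vacuum we prove

$$
\boxed{\;C_{\rm FS}\;\le\; C_V\;\le\; C_{\rm FS}+\frac{4}{c}\,C_{\rm FS}^2\;}\tag{1}
$$

and we show that the exponent $2$ is optimal at both small and large complexity. If the principal curvatures of the slice are bounded in modulus by $\lambda_{\max}<1$, we also prove

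$$
C_V\le\Big(1+\frac97\,\frac{\lambda_{\max}^2}{1-\lambda_{\max}^2}\Big)\,C_{\rm FS}.\tag{2}
$$

We use the description of AdS$_3$ gravity by universal Teichmüller space [9, 10], where two earlier results are close to ours. First, $V$ is finite precisely for transformations of Weil-Petersson class, as shown by Diaf, Moriani, Smaï, Smith and Trebeschi [11] (see also [12]). Equation (1) is a quantitative counterpart of this criterion. Second, for *closed* spatial slices, Bonsante, Mondello and Schlenker proved that the area of the maximal slice is uniformly convex in the Weil-Petersson metric [13]. Our lower bound comes from extending their convexity theorem to slices that reach the asymptotic boundary.

The upper bounds and their optimality are the main new results. For closed slices there can be no upper bound like that in (1), since the area is a proper function [13] while the Weil-Petersson metric is incomplete (compare [14]). Our key idea is to split the circuit between the left- and right-moving sectors. The *mixed* second derivative of the volume then turns out to grow at most like $\sqrt V$.

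## 2 Virasoro circuits and their cost

We work in Lorentzian signature on a circle of unit radius. A diffeomorphism $f(\phi)$ defines a state $|f\rangle=U_f|0\rangle$, whose energy-momentum tensor is proportional to the Schwarzian derivative of $e^{if}$. The state is unchanged when $f$ is composed on the left with a Möbius transformation.

A circuit is a path $f(\tau,\phi)$ with $0\le\tau\le1$. Its velocity is $\xi=\dot f\circ f^{-1}=\sum_n\xi_ne^{in\phi}$. Up to a sign and an additive constant, its generator obeys $U_f^\dagger QU_f=\sum_n\xi_{-n}L_n$. The squared Fubini-Study cost is the variance of $Q$,

$$
F_{\rm FS}^2=\frac{c}{24\pi}\|\xi\|^2,\qquad \|\xi\|^2=\pi\sum_{n}(|n|^3-|n|)\,|\xi_n|^2 .\tag{3}
$$

The cost depends only on the sequence of states, so $\tau$ may be either auxiliary or the physical time of [7].

The norm (3) is the Weil-Petersson norm [15]. To describe it, let $\mathbb D$ be the Poincaré disc with curvature $-1$. Write

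$$
g=1-|z|^2=\operatorname{sech}^2(r/2),
$$

where $r$ is the distance from the origin. Let $\mathcal H\subset L^2(\mathbb D)$ be the space of harmonic Beltrami differentials, which has the orthonormal basis

$$
\mu_n=\sqrt{\frac{n^3-n}{8\pi}}\;g^2\,\bar z^{\,n-2},\qquad n\ge2 .
$$

Extend $\xi$ to a vector field $\hat\xi$ on the disc and project $\bar\partial\hat\xi$ orthogonally onto $\mathcal H$. By Stokes' theorem the result $\mu_\xi$ is independent of the extension, and $\|\mu_\xi\|=\|\xi\|$.

We use the following established facts [16, 17].

- The space of states $|f\rangle$ has a completion $\mathcal T$, which is a Hilbert manifold of quasisymmetric circle maps modulo Möbius transformations. Its metric is invariant under composition on the right.
- A chart around $f$ is $\mu\mapsto w_\mu\circ f$, where $\mu\in\mathcal H$ is small and $w_\mu$ is the quasiconformal self-map of $\mathbb D$ with Beltrami coefficient $\mu$. The Christoffel symbols vanish at $\mu=0$.
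- Any two points are joined by a unique minimizing geodesic.

We denote the distance on $\mathcal T$ by $\ell$ and admit every path in $\mathcal T$ as a circuit. Then

$$
C_{\rm FS}=\min\int_0^1d\tau\,F_{\rm FS}^2=\frac{c}{24\pi}\,\ell(f,{\rm id})^2 .\tag{4}
$$

The functional written in [7] differs by $f\to f^{-1}$, which changes neither $C_{\rm FS}$ nor $V$.

We will also need the reproducing kernel of $\mathcal H$. For two points at distance $r$,

$$
\Big|\sum_n\mu_n(z)\overline{\mu_n(z')}\Big|=\frac{3}{4\pi}\operatorname{sech}^4\frac r2,\qquad\text{and hence}\qquad |\mu(z)|^2\le\frac{3}{4\pi}\|\mu\|^2 .\tag{5}
$$

To see this, move $z'$ to the origin, where only $\mu_2$ is nonzero.

## 3 Maximal slices in the dual geometry

It is useful to transform both chiralities, by $f_+$ and $f_-$. The case treated in (1) and (2) is $f_+=f$, $f_-={\rm id}$. The dual Bañados geometry [18] is global AdS$_3$, with the boundary time slice mapped to the curve $(f_+(\phi),f_-(\phi))$ in null coordinates. This curve depends only on $f_-\circ f_+^{-1}$.

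The following properties of the maximal slice are known [9, 19, 20].

- The curve bounds a unique complete maximal disc $\Sigma$. Its principal curvatures $\pm\lambda$ obey $\sup\lambda<1$, and any two of its points are spacelike separated.
- The unit normal defines two harmonic diffeomorphisms $\Gamma_\pm:\Sigma\to\mathbb D$, the Gauss maps. Viewed as an element of $PSL(2,\mathbb R)$, a point $p\in\Sigma$ sends $\Gamma_-(p)$ to $\Gamma_+(p)$.
- The map $\Gamma_-\circ\Gamma_+^{-1}$ is the unique quasiconformal extension of $f_-\circ f_+^{-1}$ that is minimal Lagrangian. This means that it preserves area and that its graph in $\mathbb D\times\mathbb D$ is minimal.

Write the induced metric as $|e|^2$ for a complex one-form $e$, with area element $dA=\frac i2e\wedge\bar e$. If $B$ is the shape operator, set $\kappa=i\,e\circ B=k\bar e$, so that $|k|=\lambda$. The Poincaré metric pulls back under $\Gamma_\pm$ to [19]

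$$
h_\pm=|e_\pm|^2,\qquad e_\pm=e\pm\kappa .
$$

Let $D$ be the covariant exterior derivative of $\Sigma$. The Gaussian curvature is $\lambda^2-1$, and the Gauss-Codazzi equations read

$$
De_\pm=0,\qquad D^2=-\tfrac12\,e_\pm\wedge\bar e_\pm .\tag{6}
$$

Direct substitution gives

$$
\tfrac i2e_\pm\wedge\bar e_\pm=(1-\lambda^2)\,dA,\qquad \tfrac i2e_\pm\wedge\bar e_\mp=(1+\lambda^2)\,dA,\qquad \tfrac i2\bar e_+\wedge\bar e_-=2\bar k\,dA .\tag{7}
$$

The volume follows from the Gauss-Bonnet theorem, as in [21]. For smooth $f_\pm$, the standard near-boundary expansion gives the induced metric $\varrho^{-2}(d\varrho^2+d\phi^2+O(\varrho^2))$ in terms of the Fefferman-Graham coordinate $\varrho$. The cutoff curve $\varrho=\epsilon$ thus has length $2\pi/\epsilon+O(\epsilon)$ and geodesic curvature $1+O(\epsilon^2)$. The enclosed volume is therefore $2\pi/\epsilon-2\pi+\int\lambda^2dA+O(\epsilon)$. Subtracting the vacuum leaves

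$$
V(f_+,f_-)=\int_\Sigma\lambda^2\,dA=(\kappa,\kappa),\qquad (\alpha,\beta)\equiv-\frac i2\int_\Sigma\alpha\wedge\bar\beta .\tag{8}
$$

We use (8) as the definition of $V$ on all of $\mathcal T\times\mathcal T$, where it is finite by [11]. The Hermitian pairing $(\cdot,\cdot)$ does not involve a metric, which makes it easy to vary.

## 4 Change of the volume along a circuit

### 4.1 General discussion

We deform $f_+$ by $s\mu$ and $f_-$ by $t\nu$ in the charts of section 2. We pull $\mu$ and $\nu$ back to $\Sigma$ with $\Gamma_+$ and $\Gamma_-$ and express them in the frames $e_+$ and $e_-$. Harmonicity then means $D(\mu\bar e_+)=D(\nu\bar e_-)=0$, and $\|\mu\|^2=\int|\mu|^2(1-\lambda^2)dA$.

The frame $e_++s\mu\bar e_+$ is $D$-closed, so its Levi-Civita connection is still $D$. Its curvature is therefore $-1/(1-s^2|\mu|^2)$. The new hyperbolic frame is $\hat e_+=\exp(\varphi)(e_++s\mu\bar e_+)$, where

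$$
\Delta_s\varphi=\exp(2\varphi)-\frac1{1-s^2|\mu|^2},\qquad \varphi=s^2(2-\Delta_+)^{-1}|\mu|^2+O(s^3).\tag{9}
$$

Here $\Delta_s$ and $\Delta_+$ are the Laplacians of $|e_++s\mu\bar e_+|^2$ and $h_+$. The frame $\hat e_-$ is defined in the same way.

In appendix A we show that the new maximal slice has the frames $\hat e_+$ and $\hat e_-$, up to a diffeomorphism and a local rotation acting on one of them. We also show there that these adjustments are square integrable and that $V$ is smooth.

An infinitesimal adjustment has the form $\delta e_\pm=DY+i\theta e_\pm$ with $\theta$ real. It does not change $V$ to first order. Indeed, $(DY,\kappa)=0$ by (6), and $(i\theta e_\pm,\kappa)=\pm i\int\theta\lambda^2dA$ is imaginary. Since $\kappa=(e_+-e_-)/2$, we obtain

$$
\partial_sV=\operatorname{Re}(\partial_s\hat e_+,\kappa),\qquad \partial_tV=-\operatorname{Re}(\partial_t\hat e_-,\kappa),\tag{10}
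$$

where in each formula the adjustment is applied to the other frame. In particular,

$$
\partial_sV\big|_0=\int\operatorname{Re}(\mu\bar k)\,dA .\tag{11}
$$

For second derivatives we need the adjustments that leave $D$ fixed. Write $d\theta=\bar\theta_\pm e_\pm+\theta_\pm\bar e_\pm$. By (6), the condition $D\delta e_\pm=0$ gives $Y=-2i\theta_\pm$. Such an adjustment therefore equals

$$
\gamma_\pm(\theta)=i\,(\theta e_\pm-2D\theta_\pm).
$$

Introduce the Jacobi operator of $\Sigma$ and a source for it,

$$
P=-\Delta+2(1+\lambda^2),\qquad j_\mu=\operatorname{Im}(\mu\bar k).
$$

Using $*e=-ie$, one checks that $\operatorname{Re}(i\theta_\pm\bar e_\mp)=\frac12*d\theta$. Together with (6) and (7), this gives

$$
\operatorname{Im}\Big(\tfrac i2\gamma_\pm(\theta)\wedge\bar e_\mp\Big)=\theta(1+\lambda^2)\,dA-\tfrac12\,d{*d\theta}=\tfrac12\,P\theta\;dA .\tag{12}
$$

If $\sigma\bar e_\mp$ is $D$-closed and square integrable, the exact part of $\gamma_\pm$ drops out of the pairing with it. Then (7) gives

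$$
\operatorname{Re}\big(\gamma_\pm(\theta),\sigma\bar e_\mp\big)=\pm2\int\theta\,j_\sigma\,dA .\tag{13}
$$

### 4.2 Varying one chirality

Set $t=0$ and apply the adjustment to $e_-$. At $s=0$ we have $\partial_se_+=\mu\bar e_+$. The connection does not change to first order, so $\partial_se_-=\gamma_-(\theta)$.

By (7), the form $\frac i2e_+\wedge\bar e_-$ must stay real. This requires

$$
\operatorname{Im}\big(\tfrac i2\partial_se_+\wedge\bar e_-\big)=\operatorname{Im}\big(\tfrac i2\partial_se_-\wedge\bar e_+\big).\tag{14}
$$

By (7) and (12), this is $2j_\mu=\frac12P\theta$, so that $\theta=4P^{-1}j_\mu$. Differentiating (10) gives

$$
\partial_s^2V=\operatorname{Re}(\partial_s^2\varphi\;e_+,\kappa)+\tfrac12\operatorname{Re}\big(\mu\bar e_+,\;\mu\bar e_+-\gamma_-(\theta)\big).
$$

Inserting (9) and (13), we find

$$
\partial_s^2V=\tfrac12\|\mu\|^2+\mathcal R,\qquad \mathcal R=2\int\lambda^2\,(2-\Delta_+)^{-1}|\mu|^2\,dA+4\int j_\mu P^{-1}j_\mu\,dA .\tag{15}
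$$

Since the Christoffel symbols vanish, this is also the second derivative along the geodesic with tangent $\mu$. Both terms in $\mathcal R$ are non-negative. The resulting inequality $\partial_s^2V\ge\frac12\|\mu\|^2$ has the same constant as the theorem for closed surfaces in [13], whose functional is $4V$ plus a constant.

### 4.3 Varying both chiralities

Now apply the adjustment to $e_+$, so that $e_-$ and $D$ do not depend on $s$. Condition (14) gives $\partial_se_+=\mu\bar e_+-\gamma_+(\theta)$, with the same $\theta$ as before. We differentiate $\partial_tV=-\operatorname{Re}(\nu\bar e_-,\kappa)$ with respect to $s$ and use (7) and (13). The result is

$$
-\partial_s\partial_tV=\frac12\int(1+\lambda^2)\operatorname{Re}(\mu\bar\nu)\,dA-4\int j_\mu P^{-1}j_\nu\,dA .\tag{16}
$$

In appendix B we prove that, for $\|\mu\|=\|\nu\|=1$,

$$
|\partial_s\partial_tV|\le M(V)\equiv\frac12+\min\big(v,\sqrt{5v}\big),\qquad v=\frac{3V}{4\pi}.\tag{17}
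$$

The square root has a geometric origin. Either Gauss map can compress a long region of $\Sigma$ into a small part of the disc, but the two maps cannot compress the same region.

## 5 Consequences for holographic complexity

### 5.1 An exact relation and the lower bound

Let $f_s$ be the optimal circuit from $f_-$ to $f_+$, parametrized by arc length $0\le s\le\ell$, and write $V(s)=V(f_s,f_-)$. At $s=0$ we have $k=0$, so $V$ and its first derivative vanish. Integrating (15) twice gives

$$
V=\frac{\ell^2}{4}+\int_0^\ell ds\,(\ell-s)\,\mathcal R(s).\tag{18}
$$

By (4), the first term is $6\pi C_{\rm FS}/c$. The cost of the optimal circuit is thus the volume of its final slice minus a positive integral over its intermediate slices.

This proves the lower bound in (1). The bound is strict for $\ell>0$, because $V(s)>0$ for $s>0$ and $(2-\Delta_+)^{-1}|\mu|^2$ is positive everywhere.

Equation (18) also explains the perturbative findings of [7]. Near $s=0$ we have $k=s\mu/2+O(s^2)$, and hence $j_\mu=O(s^2)$. For $f=\phi+\varepsilon\xi+O(\varepsilon^2)$ it follows that

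$$
C_V-C_{\rm FS}=\frac{c\,\varepsilon^4}{144\pi}\int_{\mathbb D}|\mu_\xi|^2\,(2-\Delta_{\mathbb D})^{-1}|\mu_\xi|^2\,dA+O(\varepsilon^5).\tag{19}
$$

The mismatch therefore starts at fourth order and is positive for every non-Möbius $\xi$. The integral in (19) is the one that determines the holomorphic sectional curvature of $\mathcal T$ [16].

For an example, we use

$$
\Delta_{\mathbb D}\,g^m=m(m-1)g^m-m^2g^{m+1},\qquad (2-\Delta_{\mathbb D})^{-1}g^4=\frac{g^2+g^3}{9},\qquad\int_{\mathbb D}g^m\,dA=\frac{4\pi}{m-1}.\tag{20}
$$

For $\xi=\sin2\phi$ we have $|\mu_\xi|^2=\frac94g^4$ and $C_{\rm FS}=c\varepsilon^2/8+O(\varepsilon^3)$. The integral in (19) equals $33\pi/40$, so that

$$
C_V-C_{\rm FS}=\frac{11}{30c}\,C_{\rm FS}^2+O(\varepsilon^5).\tag{21}
$$

### 5.2 The upper bound

We now move both chiralities along the same optimal circuit and set $W(s,t)=V(f_s,f_t)$. This function and its first derivatives vanish at $s=t$. Hence

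$$
W(s,t)=-\int_t^sds'\int_t^{s'}dt'\;\partial_s\partial_tW(s',t').
$$

Let $m(x)$ be the maximum of $W$ over $s-t=x$. Since $M$ is increasing, (17) implies

$$
m(x)\le\int_0^xdx'\,(x-x')\,M(m(x')).\tag{22}
$$

We compare $m$ with $w(x)=x^2/4+x^4/24\pi$. In terms of $y=x^2/2\pi$,

$$
w''=\frac12+y,\qquad v=\frac{3w}{4\pi}=\frac{y(3+y)}{8}.
$$

For $y\le5$ we have $v\le y$, and for $y\ge5$ we have $\sqrt{5v}\le y$. Thus $w''\ge M(w)$ everywhere, and $w$ obeys (22) with the inequality reversed. As $M$ is increasing and Lipschitz, Grönwall's lemma applied to $\max(m-w,0)$ gives $m\le w$. Together with (18),

$$
\frac{\ell^2}{4}\le V(f_+,f_-)\le\frac{\ell^2}{4}+\frac{\ell^4}{24\pi},\qquad\ell=\ell(f_+,f_-).\tag{23}
$$

Setting $f_-={\rm id}$ and multiplying by $c/6\pi$ proves (1).

Equation (21) shows that the quadratic term in (1) is needed at small complexity. In appendix C we construct smooth transformations with $C_{\rm FS}\to\infty$ and

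$$
C_V\ge\Big(\frac{3}{8\pi}-o(1)\Big)\frac{C_{\rm FS}^2}{c}.\tag{24}
$$

The quadratic term is therefore needed at large complexity too. In particular, no constant multiple of $C_{\rm FS}$ bounds the volume.

When both chiralities are excited, (23) identifies the cost that the volume measures. The states $(f_0,f_0)$ have time-symmetric slices and $V=0$. The cheapest way to prepare $(f_+,f_-)$ from one of them starts at the midpoint $f_0$ of the geodesic and costs $c\ell^2/48\pi$. The bounds (1) hold with $C_{\rm FS}$ replaced by twice this cost.

### 5.3 Slices with small extrinsic curvature

We first note the pointwise inequality

$$
(2-\Delta_+)^{-1}|\mu|^2\ge\tfrac29|\mu|^2 ,\tag{25}
$$

a version of which, with a smaller constant, is due to Wolf [22]. It suffices to prove it at the origin of $\mathbb D$. There the Green's function is positive and radial, and the angular average of $|\mu|^2$ is at least $|\mu(0)|^2g^4$. Equation (20) then gives (25).

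Along the optimal circuit, define $\rho=\dot V^2/V-1$, where the dot denotes $d/ds$. Applying the Cauchy-Schwarz inequality to (11) gives

$$
\rho\le\int|\mu|^2dA-1=\int\lambda^2|\mu|^2dA .\tag{26}
$$

Equations (15), (25) and (26) imply $2\ddot V\ge1+\frac89\rho$. Since $\dot V>0$ for $s>0$,

$$
\dot\rho=\frac{\dot V}{V}\,\big(2\ddot V-1-\rho\big)\ge-\frac{\dot V}{9V}\,\rho .
$$

Hence $\rho V^{1/9}$ is non-decreasing. On the final slice, (26) gives $\rho\le\eta\equiv\lambda_{\max}^2/(1-\lambda_{\max}^2)$. On earlier slices we therefore have $\rho\le\eta\,y^{-2/9}$, where $y=\sqrt{V(s)/V(\ell)}$. Jensen's inequality now yields

$$
\ell=2\sqrt{V(\ell)}\int_0^1\frac{dy}{\sqrt{1+\rho}}\;\ge\;\frac{2\sqrt{V(\ell)}}{\sqrt{1+\frac97\eta}},
$$

which is (2). Only the curvature of the final slice enters.

This regime contains states of arbitrarily large complexity. Consider $f_n=\phi+\frac\varepsilon n\sin n\phi$ with small fixed $\varepsilon$. These maps distort cross-ratios by $O(\varepsilon)$ uniformly in $n$. Seppi proved that $\lambda_{\max}$ is at most a universal multiple of the cross-ratio norm when the latter is small [23]. Thus $C_V/C_{\rm FS}=1+O(\varepsilon^2)$ uniformly in $n$.

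On the other hand, after conjugation by dilations, $f_n$ converges to the map $x+\varepsilon\sin x$ of the line, and the slices converge on compact sets [9]. The limiting slice is periodic and not totally geodesic, so its $\int\lambda^2dA$ is infinite. Fatou's lemma gives $C_V\to\infty$. The coefficient of the lower bound in (1) is therefore optimal even at large complexity.

## 6 Summary and outlook

We have related the maximal volume to the Fubini-Study complexity for all conformal transformations of the vacuum. The identity (18) gives their difference exactly. The bounds (1) show that this difference is non-negative and at most quadratic in the complexity, and (2) shows that its relative size is controlled by the extrinsic curvature. Although the two quantities are not equal [7], each bounds the other from above and below.

The exponents in (1) are optimal, but we have not found the best coefficient of $C_{\rm FS}^2/c$. Our results place it between $11/30$ and $4$.

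Our analysis is also restricted to the vacuum orbit of pure gravity. It would be interesting to treat excited and thermal reference states. Another question is whether the lower bound survives in the presence of matter, where positivity of the vacuum-subtracted volume is known under suitable assumptions [24].

## A Smooth dependence of the maximal slice

Since $\sup\lambda<1$, the metrics $|e|^2$ and $h_\pm$ are uniformly equivalent. Interior elliptic estimates for (6) bound all derivatives of $k$, so these metrics have bounded geometry and define the same Sobolev spaces $H^m$. Cauchy estimates show that $\mathcal H$ embeds continuously in every $H^m$.

The linearization of (9) is $\Delta_+-2$, an isomorphism $H^{m+2}\to H^m$. By the implicit function theorem, $\hat e_\pm-e_\pm\in H^m$ depends smoothly on small $\mu$ and $\nu$, for any fixed large $m$.

The diagonal is a minimal Lagrangian surface in $(\Sigma,h_+)\times(\Sigma,h_-)$. With the orientation of one factor reversed, this product is Kähler-Einstein with Einstein constant $-1$. By Oh's second variation formula [25], the Jacobi operator of the diagonal is $\Delta_{\rm Hodge}+1$ acting on one-forms. This is again an isomorphism $H^{m+2}\to H^m$.

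The implicit function theorem thus gives a nearby minimal surface for the metric $|\hat e_+|^2\oplus|\hat e_-|^2$. It is the graph of a quasiconformal diffeomorphism $\Psi$, whose displacement lies in $H^{m+2}$ and depends smoothly on $\mu$ and $\nu$.

We next check that $\Psi$ preserves area. The two projections of a minimal graph are harmonic and have opposite Hopf differentials $\pm q$. Let $E_\pm$ be their holomorphic energy densities, so that their Jacobians are $E_\pm-|q|^2/E_\pm$. Subtracting the two Bochner identities on the graph gives

$$
\Delta\log\frac{E_+}{E_-}=2\,(E_+-E_-)\Big(1+\frac{|q|^2}{E_+E_-}\Big).
$$

The perturbation decays at infinity, so $E_+/E_-\to1$ there. The maximum principle gives $E_+=E_-$, and the Jacobians agree.

Finally, $\Psi$ moves points by a bounded distance and so does not affect boundary values. By the uniqueness quoted in section 3, it is the minimal Lagrangian map of the deformed state. The new frames are $\hat e_+$ and a rotation of $\Psi^*\hat e_-$. The angle is fixed pointwise by requiring $\frac i2e_+\wedge\bar e_-$ to be real and positive. Hence $\kappa$ varies smoothly in $L^2$, and $V=(\kappa,\kappa)$ is smooth. The same Sobolev bounds justify the integrations by parts in section 4.

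## B Bound on the mixed derivative

Let $\|\mu\|=\|\nu\|=1$. We split (16) as

$$
-\partial_s\partial_tV=\frac12\int(1-\lambda^2)\operatorname{Re}(\mu\bar\nu)\,dA+T_1-4T_2,
$$

$$
T_1=\int\lambda^2\operatorname{Re}(\mu\bar\nu)\,dA,\qquad T_2=\int j_\mu P^{-1}j_\nu\,dA .
$$

The first term is at most $\frac12$ in modulus. We bound $T_1-4T_2$ in two ways.

**The linear bound.** We have

$$
T_1-4T_2=\int\operatorname{Re}(\mu\bar k)\operatorname{Re}(\nu\bar k)\,dA+\int j_\mu\,(1-4P^{-1})\,j_\nu\,dA .
$$

Since $P\ge2$, the operator $1-4P^{-1}$ has norm at most one. The Cauchy-Schwarz inequality and (5) give

$$
|T_1-4T_2|\le\Big(\int\lambda^2|\mu|^2dA\int\lambda^2|\nu|^2dA\Big)^{1/2}\le v .\tag{27}
$$

**Comparison of distances.** For $p,q\in\Sigma$, let $r$ be their intrinsic distance, $\delta$ their distance in AdS$_3$, and $r_\pm$ the distance between their images under $\Gamma_\pm$. We claim that

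$$
r\le\delta\le\tfrac12(r_++r_-).\tag{28}
$$

The first inequality is standard. In embedding coordinates, $\cosh\delta=-X_p\cdot X_q$. Decomposing $X_p$ along $X_q$, the unit normal $n_q$ and the tangent plane at $q$ gives

$$
|\nabla_q\cosh\delta|^2=\sinh^2\delta+(X_p\cdot n_q)^2 .
$$

Thus $|\nabla_q\delta|\ge1$. Following the gradient downwards from $q$, we reach $p$ after a length of at most $\delta$.

For the second inequality, view $p$ and $q$ as isometries of $\mathbb D$. Then $|\operatorname{tr}p^{-1}q|=2\cosh\delta$, so $p^{-1}q$ moves every point by at least $2\delta$. Take $z=\Gamma_-(p)$, for which $pz=\Gamma_+(p)$. The point $qz$ lies at distance $r_-$ from $q\Gamma_-(q)=\Gamma_+(q)$. The triangle inequality gives $2\delta\le{\rm dist}(pz,qz)\le r_++r_-$.

Now set $g_\pm(p,q)=\operatorname{sech}^2(r_\pm/2)$. By (28),

$$
\cosh\frac{r_+}2\cosh\frac{r_-}2\ge\frac12\Big(\cosh\frac{r_++r_-}2+1\Big)\ge\cosh^2\frac r2 ,
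$$

so $g_+g_-\le\operatorname{sech}^4(r/2)$. The curvature of $\Sigma$ is at least $-1$, so a geodesic circle of radius $r$ has length at most $2\pi\sinh r$. Using (20), we obtain for every $p$

$$
\int g_+g_-\,dA_q\le4\pi,\qquad\int g_+^2g_-^2\,dA_q\le\frac{4\pi}{3}.\tag{29}
$$

**A barrier for the Jacobi operator.** Fix one argument of $g_\pm$ and write $g_\pm=2/(1+u)$ with $u=\cosh r_\pm$. The map $\Gamma_\pm$ is harmonic, and its singular values are $1+\lambda$ and $1-\lambda$. On $\mathbb D$, the Hessian of $u$ is $u$ times the metric. Therefore

$$
\Delta u=2(1+\lambda^2)\,u,\qquad|\nabla u|^2\le2(1+\lambda^2)(u^2-1).
$$

It follows that

$$
Pg_\pm\ge2(1+\lambda^2)\,\frac{2(1+u)+2u-4(u-1)}{(1+u)^2}=3(1+\lambda^2)\,g_\pm^2\ge6\lambda g_\pm^2 .
$$

The Green's function $G$ of $P$ is positive, and the maximum principle gives

$$
\int G(p,q)\,\lambda(q)\,g_\pm(q,q')^2\,dA_q\le\tfrac16\,g_\pm(p,q').\tag{30}
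$$

**The square-root bound.** We bound each bilinear form by its Hilbert-Schmidt norm, summing over orthonormal bases for $\mu$ and $\nu$. The sums converge because $\sum_n\int\lambda^2|\mu_n|^2dA=v$. For $T_1$, equations (5) and (29) and $\lambda<1$ give

$$
T_1^2\le\Big(\frac3{4\pi}\Big)^2\iint\lambda(p)^2\lambda(q)^2\,g_+^2g_-^2\le\Big(\frac3{4\pi}\Big)^2\,\frac{4\pi}3\,V=v .
$$

For $T_2$ we use the real basis $\{\mu_n,i\mu_n\}$. By (5), the sum of $j_\mu(p)j_\mu(p')$ over this basis has modulus at most $\frac3{4\pi}\lambda(p)\lambda(p')g_+(p,p')^2$, and likewise for $\nu$. Hence

$$
T_2^2\le\Big(\frac3{4\pi}\Big)^2\int_{\Sigma^4}G(p,q)\,G(p',q')\,\lambda(p)\lambda(p')\lambda(q)\lambda(q')\;g_+(p,p')^2\,g_-(q,q')^2 .
$$

We integrate over $q$ and $p'$ with (30). We then use $2\lambda(p)\lambda(q')\le\lambda(p)^2+\lambda(q')^2$ and (29):

$$
T_2^2\le\Big(\frac3{4\pi}\Big)^2\frac1{36}\iint\lambda(p)\lambda(q')\,g_+g_-\le\frac v{12}.
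$$

Therefore $|T_1-4T_2|\le(1+2/\sqrt3)\sqrt v\le\sqrt{5v}$. Together with (27), this proves (17).

## C States with large volume

**The circuit.** Represent $\mathbb D$ as the strip $|y|<\pi/2$ with metric $(dx^2+dy^2)/\cos^2y$. We can choose the coordinates so that four equally spaced points $\phi_1,\dots,\phi_4$ of the circle lie at $x=\pm a_0/2$, $y=\pm\pi/2$ for some $a_0>0$. The circuit increases their horizontal separation $a$.

At separation $a$, we apply the vector field $\chi(x)\partial_x$ on both edges of the strip. Here $\chi$ is odd, $\chi'=1$ on $|x|\le a/2$, and $\chi'$ falls to zero within a further unit distance with a fixed smooth profile. This vector field is smooth on the circle, since it is a Möbius generator near $x=\pm\infty$. It gives $\dot a=a$.

The extension $\hat\xi=\chi-i\chi'\sin y\cos y$ satisfies

$$
\bar\partial\hat\xi=\chi'\cos^2y-\tfrac i2\chi''\sin y\cos y .
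$$

Since projection onto $\mathcal H$ does not increase the norm,

$$
\|\xi\|^2\le\frac\pi2\int\chi'^2dx+\frac\pi8\int\chi''^2dx=\frac{\pi a}2+O(1).
$$

Integrating $\|\xi\|\,da/a$, we reach a smooth diffeomorphism $f_+$ within distance $\sqrt{2\pi a}+O(1)$ of the identity. Let $f_-$ be the same construction rotated by a quarter turn, with its own strip coordinates. Then

$$
\ell(f_+,f_-)\le2\sqrt{2\pi a}+O(1).\tag{31}
$$

**The volume.** Let $(x_\pm,y_\pm)$ be the two sets of strip coordinates, pulled back to $\Sigma$ by $\Gamma_\pm$. With suitable labels, the boundary values satisfy

- $x_+\le-a/2$ on the arc $[\phi_1,\phi_2]$ and $x_+\ge a/2$ on $[\phi_3,\phi_4]$;
- $x_-\le-a/2$ on the arc $[\phi_2,\phi_3]$ and $x_-\ge a/2$ on $[\phi_4,\phi_1]$.

By the Poincaré-Miranda theorem, the image of $(x_+,x_-)$ contains the open square $|x_\pm|<a/2$. Let $\Omega\subset\Sigma$ be its preimage. We have $|\nabla x_\pm|\le(1+\lambda)\cos y_\pm$ and $(1+\lambda)^2\le2(1-\lambda^2)+4\lambda^2$. Therefore

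$$
a^2\le\int_\Omega|dx_+\wedge dx_-|\le2\int_\Omega\cos y_+\cos y_-\,(1-\lambda^2)\,dA+4V .
$$

By (7), $\cos^2y_\pm\,(1-\lambda^2)\,dA=dx_\pm\,dy_\pm$, whose integral over $\Omega$ is at most $\pi a$. The Cauchy-Schwarz inequality then gives

$$
V\ge\frac{a^2}4-\frac{\pi a}2 .\tag{32}
$$

Both $V$ and $\ell$ are unchanged when $(f_+,f_-)$ is replaced by $(f_+\circ f_-^{-1},{\rm id})$. For these chiral states, (31) and (32) give $C_{\rm FS}\le(1+o(1))\,ca/3$ and $C_V\ge(1-o(1))\,ca^2/24\pi$ as $a\to\infty$. This proves (24). The upper bound in (1) ensures that $C_{\rm FS}\to\infty$.
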